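\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,tikz}

\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\map}[1]{\mathrm{Map}(#1)}
\newcommand{\pmap}[1]{\mathrm{PMap}(#1)}
\newcommand{\cpmap}[1]{\mathrm{PMap}_c(#1)}
\newcommand{\clpmap}[1]{\overline{\mathrm{PMap}_c(#1)}}
\newcommand{\Hsep}{H_1^{sep}(\hat S,\bz)}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[The first cohomology of pure mapping class groups]
{A short computation of the first integral cohomology of pure mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

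\begin{abstract}
Aramayona, Patel, and Vlamis identified the first integral cohomology of the pure mapping class group of an orientable surface of genus at least two with a group of separating homology classes.
We give a short proof, relying only on the classification of surfaces and on the abelianizations of finite-type mapping class groups.
To do so, we place the ends of the surface on a line and show that both groups are free abelian on the gaps between the ends accumulated by genus.
The semi-direct product decomposition on which the original proof rests is not needed, and it follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

In this article, \( S \) is a connected, oriented, second-countable surface whose boundary is compact and may be empty.
Its \emph{pure mapping class group} \( \pmap S \) consists of the isotopy classes, relative to the boundary, of orientation-preserving homeomorphisms fixing every boundary point and every end.
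Coefficients are trivial, so that \( H^1(\pmap S,\bz) = \Hom(\pmap S,\bz) \).

For surfaces of finite type and genus at least two, this cohomology group vanishes.
Aramayona, Patel, and Vlamis \cite{APV} discovered that in general it counts the ends accumulated by genus.
Our goal is to give a simpler proof of their result.
At the cost of one sentence, the proof also covers the genus-one case, which is due to Domat--Plummer \cite{DP}.

\begin{Main}[\cite{APV,DP}]
\label{thm:rank}
Suppose that \( S \) has genus at least two, or has genus one and no boundary.
Then \( H^1(\pmap S,\bz) \) is free abelian.
Its rank is \( \max\{n-1,0\} \) if \( S \) has \( n<\infty \) ends accumulated by genus, and is countably infinite otherwise.
\end{Main}

The homomorphisms are those constructed in \cite{APV}.
Given an oriented separating simple closed curve \( \gamma \), the \emph{flux} of a pure mapping class across \( \gamma \) is the net amount of genus it carries from the left of \( \gamma \) to the right (see Section~\ref{flux}).
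For instance, the \emph{handle shifts} of Patel--Vlamis \cite{PV}, which slide a bi-infinite row of handles by one step, have flux \( \pm1 \) across any curve separating the two ends of the row.

Theorem~\ref{thm:rank} comes from a more precise statement.
Form \( \hat S \) by filling in the planar ends of \( S \) and capping its boundary with disks, and let \( \Hsep \) be the span in \( H_1(\hat S,\bz) \) of the separating simple closed curves.
Give \( \pmap S \) the quotient of the compact-open topology, write \( \cpmap S \) for its subgroup of compactly supported classes, and set \( A_S = \pmap S/\clpmap S \).

\begin{Main}[\cite{APV,DP}]
\label{thm:cohomology}
For \( S \) as in Theorem~\ref{thm:rank}, there is a unique isomorphism
\[
\Hsep \longrightarrow H^1(\pmap S,\bz)
\]
sending the class of each oriented separating simple closed curve in \( S \) to the flux across it.
Every homomorphism \( \pmap S\to\bz \) vanishes on \( \clpmap S \), and so factors through \( A_S \).
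\end{Main}

The proof in \cite{APV} first extends flux linearly to all separating classes.
It then builds handle shifts dual to a suitable system of curves and, using the approximation argument of \cite{PV}, splits \( \pmap S \) as a semi-direct product.
Finally, it shows that \( \pmap S \) is Polish by means of the rigidity of the curve graph, and treats the two factors with Dudley's automatic continuity theorem \cite{Dudley} and Specker's theorem on \( \Hom(\bz^{\mathbb N},\bz) \) \cite{Specker}.
Domat--Hoganson--Kwak \cite[Section 3]{DHK} gave a variant in which locally constant functions on the ends replace homology classes.
Their computation also passes through the splitting, as does the non-orientable one in \cite{HH}.

We proceed differently.
Embed the ends of \( S \) in a line, and over each gap between ends accumulated by genus draw a strip carrying a handle shift \( h_i \) (Figure~\ref{fig:gaps}).
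Theorem~\ref{thm:cohomology} then comes down to two facts.
\begin{itemize}
\item Each homomorphism to \( \bz \) kills the pointwise stabilizer of some compact subsurface (Lemma~\ref{lem:local}).
\item This stabilizer, the compactly supported classes, and the \( h_i \) generate \( \pmap S \) as an abstract group (Lemma~\ref{lem:generate}).
\end{itemize}
Since the stabilizer contains all but finitely many \( h_i \), a homomorphism amounts to a finitely supported function on the set of gaps.
So does a separating homology class, through its intersection numbers with the strips.

This argument needs no curve graph, Polish topology, or density theorem, and it does not need Specker's theorem.
The linearity of flux never has to be checked.
The other main result of \cite{APV} becomes a quick consequence; to state it, write \( H^1_{sep}(\hat S,\bz) = \Hom(\Hsep,\bz) \).

\begin{Main}[\cite{APV}]
\label{thm:decomposition}
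If at least two ends of \( S \) are accumulated by genus, then there is a monomorphism \( \kappa\colon H^1_{sep}(\hat S,\bz)\to\pmap S \) such that
\[
\pmap S = \clpmap S\rtimes \kappa\bigl(H^1_{sep}(\hat S,\bz)\bigr).
\]
Its image is the direct product \( \prod_i\langle h_i\rangle \), where the \( h_i \) are disjointly supported handle shifts indexed by a basis of \( \Hsep \).
\end{Main}

Several ideas below are borrowed, although we prove what we use.
The genus count defining flux is from \cite{APV}; we write it in the manner of the end charge of Alpern--Prasad \cite{AP} (see also \cite[Section 3]{Yagasaki}).
The nested powers in Lemma~\ref{lem:local} are the device of Higman \cite{Higman} and Dudley \cite{Dudley}, applied here directly to homeomorphisms.
The cut-and-paste step in Lemma~\ref{lem:generate} is the one behind \cite[Proposition 6.2]{PV}, and related generating sets appear in Mann--Rafi \cite[Section 6]{MR}.
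Modelling a surface on a sphere with its ends on a line goes back to Richards \cite{Richards}.
What is new, to our knowledge, is the indexing of handle shifts by gaps and the reduction of the whole computation to one compact subsurface.

\section{Preliminaries}
\label{background}

A \emph{curve} is a simple closed curve disjoint from \( \partial S \), and a \emph{handle} is a one-holed torus.
We work with actual curves and homeomorphisms rather than isotopy classes.

\subsection{Ends, sides, and cores}

Let \( \E \) be the space of ends of \( S \) and \( \E_\infty \) the closed subset of ends accumulated by genus, which is also the space of ends of \( \hat S \).
The first of our two outside inputs is the classification of surfaces.

\begin{Thm}[Ker\'ekj\'art\'o, Richards \cite{Richards}]
\label{thm:classification}
The space \( \E \) is homeomorphic to a closed subset of the Cantor set.
The genus, the number of boundary components, and the homeomorphism type of the pair \( (\E,\E_\infty) \) determine \( S \) up to homeomorphism.
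\end{Thm}

We use the compact case in its standard stronger form: for compact connected oriented surfaces of equal genus, any orientation-preserving homeomorphism between the boundaries extends to one between the surfaces.

A \emph{side} \( X \) is the closure of one of the two complementary components of a separating curve.
We call this curve \( \gamma_X \) and orient it so that \( X \) lies to its right.
The ends of \( X \) form a clopen set \( X^*\subset\E \), which meets \( \E_\infty \) exactly when \( X \) has infinite genus.

A \emph{core} is a compact connected subsurface \( K\supset\partial S \) such that \( \overline{S\ssm K} \) is a finite disjoint union of non-compact sides, called the \emph{complementary sides} of \( K \).
Every compact set lies in the interior of a core: take a large compact connected subsurface, add its compact complementary components, and in each remaining component add bands joining distinct boundary curves until only one curve is left.
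In particular, the sets \( X^* \) separate the points of \( \E \).

\subsection{Mapping class groups}

Let \( G \) be the group of orientation-preserving homeomorphisms fixing \( \partial S \) and \( \E \) pointwise, with the compact-open topology, so that \( \pmap S \) is \( G \) modulo isotopy.
Let \( G_c \) be the subgroup of compactly supported elements and \( G_K \) the pointwise stabilizer of a set \( K \).

The image of a side \( X \) under a homeomorphism is determined by the restriction of that homeomorphism to a neighborhood of \( \gamma_X \).
As the sets \( X^* \) separate ends, we obtain:
\begin{equation}
\label{eq:limit}
\text{a homeomorphism agreeing on each compact set with some element of \( G \) lies in \( G \).}
\end{equation}

Our second outside input is classical; see \cite[Theorem 5.1]{Korkmaz} or \cite[Section 5.1]{FM}.

\begin{Thm}
\label{thm:finite}
Let \( R \) be a compact surface and \( \map R \) its mapping class group relative to \( \partial R \).
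If \( R \) has genus at least two, then \( \map R \) has finite abelianization.
If \( R \) has genus one, the same holds for the quotient of \( \map R \) by the boundary twists, which is the pure mapping class group of a torus with punctures.
\end{Thm}

\subsection{Gaps and handle shifts}
\label{gaps}

Identify \( \E \) with a compact, totally disconnected subset of \( \br \), viewed as the horizontal axis in the sphere \( \mathbb S^2=\br^2\cup\{\infty\} \).
A \emph{gap} is a bounded component of \( \br\ssm\E_\infty \).
Write the gaps as \( (a_i,b_i) \), where \( i \) ranges over a countable set \( I \).
For a side \( X \), put
\[
\delta_i(X) = \mathbf 1_{X^*}(b_i)-\mathbf 1_{X^*}(a_i) \quad\text{and}\quad \delta(X) = (\delta_i(X))_{i\in I}.
\]

\begin{Lem}
\label{lem:jump}
A locally constant function \( u\colon\E_\infty\to\bz \) with \( u(a_i)=u(b_i) \) for all \( i\in I \) is constant.
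\end{Lem}

\begin{proof}
Otherwise, by compactness, there are \( a<b \) in \( \E_\infty \) with \( u(a)\neq u(b) \) and \( b-a \) minimal.
A point of \( \E_\infty \) between them would yield a closer such pair, so \( (a,b) \) is a gap.
\end{proof}

If \( |\E_\infty|\leq1 \), then \( I \) is empty and there is nothing to construct.
For the rest of this subsection, assume that \( |\E_\infty|\geq2 \).
By Lemma~\ref{lem:jump}, every nonempty proper clopen subset of \( \E_\infty \) contains an endpoint of a gap, so these endpoints are dense in \( \E_\infty \).

Let \( \Sigma \) be the strip \( \br\times[-1,1] \) in which, for each \( n\in\bz \), the disk of radius \( 1/4 \) about \( (n,0) \) is replaced by a handle \( T_n \).
The map \( (x,y)\mapsto(x+\min\{1,2-2|y|\},\,y) \) extends to a homeomorphism of \( \Sigma \) that fixes \( \partial\Sigma \) pointwise and translates \( T_n \) to \( T_{n+1} \).
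When \( \Sigma \) is properly embedded in a surface, the extension of this map by the identity is a \emph{handle shift} \cite{PV}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8]
\draw (-.6,0)--(8.8,0);
\foreach \start/\len in {0/3, 3/2, 5/3.2}{
  \begin{scope}[shift={(\start,0)},scale=\len]
  \filldraw[fill=gray!25] (0,0)--(.5,1)--(1,0)--(.5,.5)--cycle;
  \foreach \s in {.06,.12,.22,.38}{
    \filldraw[fill=white] (\s,1.5*\s) circle (.14*\s);
    \filldraw[fill=white] (1-\s,1.5*\s) circle (.14*\s);}
  \end{scope}}
\foreach \x in {0,3,5,8.2}{\fill (\x,0) circle (.08);}
\foreach \x in {1.2,1.8,6.6}{\node at (\x,0) {$\times$};}
\end{tikzpicture}
\caption{One strip of handles over each gap. Dots are ends accumulated by genus, crosses are planar ends, and each small circle stands for a handle.}
\label{fig:gaps}
\end{figure}

Let \( d(x) \) be the distance from \( x\in\br \) to \( \E_\infty \), and consider the strips
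\[
L_i = \{(x,y) : a_i<x<b_i,\ d(x)\leq y\leq 2d(x)\}\cong\br\times[-1,1].
\]
They are disjoint and miss \( \E \).
They form a locally finite family of closed subsets of \( \mathbb S^2\ssm\E_\infty \), because the lengths of the gaps are summable.
Starting from \( \mathbb S^2\ssm\E \), replace each \( L_i \) by a copy \( \Sigma_i \) of \( \Sigma \), with \( T_n \) tending to \( a_i \) as \( n\to-\infty \) and to \( b_i \) as \( n\to+\infty \).
Then delete an open disk from the lower half-plane for each component of \( \partial S \).
The resulting surface has end space \( \E \).
Its handles accumulate exactly on the closure of the set of endpoints of gaps, which is \( \E_\infty \).
By Theorem~\ref{thm:classification}, \emph{we may take \( S \) to be this surface}.
Let \( h_i\in G \) be the handle shift supported on \( \Sigma_i \).

Call a curve \emph{flat} if it misses all the attached handles, and call a side or a core flat if it is cut off by flat curves.
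A curve in \( \mathbb S^2\ssm\E \) meets only finitely many of the disks we removed, so it can be pushed off them to give a flat curve.
Doing this to the boundaries of large cores of \( \mathbb S^2\ssm\E \) shows that \( S \) has arbitrarily large flat cores.
Likewise, every clopen set \( U\subset\E \) equals \( X^* \) for a flat side \( X \): start with the graph of a continuous function \( \br\to\br \) that is positive on \( U \) and negative on \( \E\ssm U \), closed up through \( \infty \).

In particular, for each \( i \) we may choose \( t_i\in(a_i,b_i)\ssm\E \) and a side \( X_i \) with \( X_i^*=\E\cap(t_i,\infty) \).
Since \( t_i \) lies in no other gap,
\begin{equation}
\label{eq:basis}
\text{the vectors \( \delta(X_i) \) form the standard basis of } \textstyle\bigoplus_I\bz.
\end{equation}

\subsection{Separating homology}

Let \( S \) be arbitrary again.

\begin{Lem}
\label{lem:homology}
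There is an isomorphism \( \iota\colon\Hsep\to\bigoplus_I\bz \) such that \( \iota[\gamma_X]=\delta(X) \) for every side \( X \).
\end{Lem}

\begin{proof}
Let \( \ell_i \) be a boundary line of \( \Sigma_i \), oriented from \( a_i \) to \( b_i \).
These lines are proper and locally finite in \( \hat S \), so algebraic intersection with them defines a homomorphism \( \iota \) to \( \bigoplus_I\bz \).
Counting a crossing of \( \ell_i \) from left to right as positive, we have \( \iota[\gamma_X]=\delta(X) \) for each side \( X \) of \( S \) or of \( \hat S \).
By \eqref{eq:basis}, \( \iota \) is onto.

Given \( v\in\Hsep \), write it as a sum of separating curves.
Choose a core \( K \) of \( \hat S \) containing them in its interior, with complementary sides \( Z_1,\dots,Z_m \).
Each of these curves is homologous to a union of components of \( \partial K \), so \( v=\sum n_j[\gamma_{Z_j}] \).
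If \( \iota(v)=0 \), then \( \sum n_j\mathbf 1_{Z_j^*} \) is constant by Lemma~\ref{lem:jump}.
The \( n_j \) are then equal, so \( v \) is a multiple of \( [\partial K]=0 \).
\end{proof}

\section{Genus and homomorphisms}
\label{flux}

In this section, we define flux and evaluate it on the handle shifts \( h_i \).
Given sides \( X \) and \( Y \) with \( X^*=Y^* \), choose a core \( R \) containing \( \gamma_X\cup\gamma_Y \) in its interior and set
\[
[X:Y] = \genus(X\cap R)-\genus(Y\cap R).
\]
A complementary side of \( R \) lies in \( X \) if its ends lie in \( X^* \), and misses \( X \) otherwise.
Hence \( X \) and \( Y \) contain the same complementary sides of \( R \).
Genus is additive under gluing along a separating curve, so enlarging \( R \) adds the same amount to both terms.
Thus \( [X:Y] \) is independent of \( R \), and consequently
\begin{equation}
\label{eq:cocycle}
[X:Y]+[Y:Z]=[X:Z] \quad\text{and}\quad [fX:fY]=[X:Y] \quad\text{for } f\in G.
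\end{equation}

\begin{Prop}[Definition of flux]
\label{prop:flux}
For every side \( X \), the formula \( \vp_X(f)=[X:fX] \) defines a homomorphism \( G\to\bz \), the \emph{flux} across \( \gamma_X \), which depends only on \( X^* \).
Moreover:
\begin{enumerate}
\item \( \vp_X(G_c)=0 \), and \( \vp_X=0 \) if \( X \) has finite genus.
\item \( \vp_X \) descends to \( \pmap S \) and vanishes on \( \clpmap S \).
\item \( \vp_X(h_i)=\delta_i(X) \) for all \( i\in I \).
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{eq:cocycle}, we have \( [X:fgX]=[X:fX]+[fX:fgX]=\vp_X(f)+\vp_X(g) \).
If \( Y^*=X^* \), then \( [Y:fY]=[Y:X]+[X:fX]+[fX:fY]=[X:fX] \).

For (1), if \( R \) contains the support of \( f \), then \( fX\cap R=f(X\cap R) \).
If \( X \) has finite genus, then \( X\cap R \) and \( fX\cap R \) both have that genus once \( R \) is large.

For (2), take a closed annular neighborhood \( A \) of \( \gamma_X \) and points \( p\in X\ssm A \) and \( q\notin X\cup A \).
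The conditions \( f(\gamma_X)\subset\operatorname{int}A \), \( f(p)\in X\ssm A \), and \( f(q)\notin X\cup A \) define a neighborhood of the identity in \( G \).
They force \( X\ssm A\subset fX\subset X\cup A \), since both components of \( S\ssm A \) miss \( f(\gamma_X) \).
Genus is monotone under inclusion and is unchanged by adding a collar, so \( \vp_X(f)=0 \) on this neighborhood.
Therefore \( \vp_X \) is locally constant.
It is then constant along isotopies and descends to a continuous homomorphism on \( \pmap S \), which vanishes on \( \clpmap S \) by (1).

For (3), we may take \( X \) and \( R \) to be flat.
Then \( h_iX \) is flat as well, and the genus of each of \( X\cap R \) and \( h_iX\cap R \) is the number of attached handles it contains.
A handle outside \( R \), or outside \( \Sigma_i \), lies in both of \( X \) and \( h_iX \) or in neither.
For the handles \( T_n \) of \( \Sigma_i \), put \( \epsilon_n=1 \) if \( T_n\subset X \) and \( \epsilon_n=0 \) otherwise.
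As \( T_n\subset h_iX \) exactly when \( T_{n-1}\subset X \),
\[
\vp_X(h_i)=\sum_{n\in\bz}(\epsilon_n-\epsilon_{n-1})=\mathbf 1_{X^*}(b_i)-\mathbf 1_{X^*}(a_i). \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:rank}, \ref{thm:cohomology}, and \ref{thm:decomposition}}

We begin with the two facts announced in the introduction.
Both hold for every \( S \).

\begin{Lem}
\label{lem:local}
Every homomorphism \( \psi\colon G\to\bz \) vanishes on \( G_K \) for some core \( K \).
\end{Lem}

\begin{proof}
Suppose not, so that \( \psi \) takes a positive value on \( G_C \) for every compact set \( C \).
We will find \( g_n,x_n\in G \) such that \( c_n=\psi(g_n) \) is positive and
\begin{equation}
\label{eq:nested}
x_n=g_n\,x_{n+1}^{3c_n} \quad\text{for all } n\geq1.
\end{equation}
This is a contradiction, because then
\[
|\psi(x_n)|=c_n\,|1+3\psi(x_{n+1})|>|\psi(x_{n+1})|
\]
gives an infinite decreasing sequence of non-negative integers.

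Fix compact sets \( K_1\subset K_2\subset\cdots \) whose interiors cover \( S \).
We choose the \( g_N \) inductively, along with words \( x_{n,N} \) in \( g_n,\dots,g_N \) defined by
\[
x_{N+1,N}=1 \quad\text{and}\quad x_{n,N}=g_n\,x_{n+1,N}^{3c_n} \quad (1\leq n\leq N).
\]
Note that \( x_{n,N} \) is obtained from \( x_{n,N-1} \) by inserting copies of the letter \( g_N \).
Given \( g_1,\dots,g_{N-1} \), let \( C \) be the union of the sets \( w(K_N) \), where \( w \) runs over the finitely many subwords, including the empty one, of the words \( x_{n,N-1}^{\pm1} \) with \( n\leq N \).
Choose \( g_N\in G_C \) with \( \psi(g_N)>0 \).
When \( x_{n,N}^{\pm1} \) is applied to a point of \( K_N \), each letter \( g_N^{\pm1} \) acts on a point of \( C \) and so does nothing.
Hence \( x_{n,N}^{\pm1}=x_{n,N-1}^{\pm1} \) on \( K_N \).

For fixed \( n \), the maps \( x_{n,N} \) and their inverses are therefore eventually independent of \( N \) on each compact set.
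Their limits are mutually inverse homeomorphisms \( x_n^{\pm1} \), which lie in \( G \) by \eqref{eq:limit} and satisfy \eqref{eq:nested}.
\end{proof}

\begin{Lem}
\label{lem:generate}
Let \( K \) be a core with complementary sides \( Z_1,\dots,Z_m \).
\begin{enumerate}
\item If \( f\in G \) and \( \vp_{Z_j}(f)=0 \) for all \( j \), then \( f \) agrees on \( K \) with an element of \( G_c \).
\item \( G \) is generated by \( G_K \), \( G_c \), and the \( h_i \).
\end{enumerate}
\end{Lem}

\begin{proof}
Let \( f\in G \), and choose a core \( R \) containing \( K\cup fK \) in its interior.
Cutting along separating curves decomposes \( R \) in two ways:
\begin{equation}
\label{eq:cut}
R=K\cup\bigcup_j(Z_j\cap R)=fK\cup\bigcup_j(fZ_j\cap R).
\end{equation}

For (1), the compact connected surfaces \( Z_j\cap R \) and \( fZ_j\cap R \) have the same genus by hypothesis.
They contain the same components of \( \partial R \), since \( Z_j \) and \( fZ_j \) have the same ends.
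So there is a homeomorphism between them that equals \( f \) on \( \gamma_{Z_j} \) and the identity on the other boundary curves.
These maps glue with \( f|_K \) and with the identity outside \( R \) to give the required element.

For (2), number the sides so that \( Z_1,\dots,Z_k \) are those of infinite genus; the others have zero flux.
Put \( F=(\vp_{Z_1},\dots,\vp_{Z_k})\colon G\to\bz^k \).
Comparing genera in \eqref{eq:cut} shows that the coordinates of \( F(f) \) sum to zero.

Form a graph on \( \{1,\dots,k\} \) with an edge from \( j \) to \( j' \) for each gap with \( a_i\in Z_j^* \) and \( b_i\in Z_{j'}^* \).
This graph is connected, by Lemma~\ref{lem:jump} applied to the function that records the component of each end in \( \E_\infty \).
By Proposition~\ref{prop:flux}(3), such an edge gives \( F(h_i)=e_{j'}-e_j \), where the \( e_j \) are the standard basis vectors.
The \( F(h_i) \) therefore span all vectors with coordinate sum zero, and some finite product \( h \) of the \( h_i^{\pm1} \) has \( F(h)=F(f) \).
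By (1), \( h^{-1}f\in G_cG_K \).
\end{proof}

We can now compute the cohomology.

\begin{proof}[Proof of Theorems \ref{thm:rank} and \ref{thm:cohomology}]
Let \( \psi\in H^1(\pmap S,\bz) \), viewed as a homomorphism on \( G \).
Use Lemma~\ref{lem:local} to choose a core \( K \) with \( \psi(G_K)=0 \).

We claim that \( \psi(G_c)=0 \).
Any element of \( G_c \) is supported in a core \( R\supset K \) of genus at least \( \min\{2,\genus(S)\} \).
If \( \genus(S)\geq2 \), then \( \psi \) kills the image of \( \map R \) by Theorem~\ref{thm:finite}.
The same holds if \( S \) has genus one and no boundary, because the boundary twists of \( R \) then have representatives in \( G_K \).

Only finitely many \( \Sigma_i \) meet \( K \), so \( \psi(h_i)=0 \) for all but finitely many \( i \).
We thus have a homomorphism
\[
\mathrm{ev}\colon H^1(\pmap S,\bz)\to\textstyle\bigoplus_I\bz, \qquad \mathrm{ev}(\psi)=(\psi(h_i))_{i\in I}.
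\]
If \( \mathrm{ev}(\psi)=0 \), then \( \psi \) kills all the generators in Lemma~\ref{lem:generate}(2), so \( \mathrm{ev} \) is injective.
By Proposition~\ref{prop:flux}, \( \mathrm{ev}(\vp_X)=\delta(X) \) for every side \( X \).
By \eqref{eq:basis}, \( \mathrm{ev} \) is therefore an isomorphism, and the \( \vp_{X_i} \) form a basis of \( H^1(\pmap S,\bz) \).
In particular, every \( \psi \) vanishes on \( \clpmap S \).

With \( \iota \) as in Lemma~\ref{lem:homology}, the isomorphism \( \mathrm{ev}^{-1}\circ\iota \) sends \( [\gamma_X] \) to \( \vp_X \) for every side \( X \).
The classes \( [\gamma_{X_i}] \) form a basis of \( \Hsep \), so this property determines the isomorphism, which is thus independent of our choices.
This proves Theorem~\ref{thm:cohomology}.

For Theorem~\ref{thm:rank}, it remains to count the gaps.
A set of \( n \) points on a line has \( \max\{n-1,0\} \) of them.
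If \( \E_\infty \) is infinite, then so is \( I \), as the endpoints of gaps are dense in \( \E_\infty \).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
The basis \( [\gamma_{X_i}] \) identifies \( H^1_{sep}(\hat S,\bz) \) with the product \( \bz^I \).
For \( m\in\bz^I \), let \( \kappa(m) \) equal \( h_i^{m_i} \) on each \( \Sigma_i \) and the identity elsewhere.
On any compact set, this homeomorphism agrees with every sufficiently large finite subproduct of \( \prod h_i^{m_i} \).
Hence \( \kappa(m)\in G \) by \eqref{eq:limit}, and \( \vp_{X_i}(\kappa(m))=m_i \) because \( \vp_X(f) \) depends only on \( fX \).
So \( \kappa \) defines a homomorphic section of
\[
\Psi=(\vp_{X_i})_{i\in I}\colon\pmap S\to\bz^I.
\]
It remains to identify \( \ker\Psi \), which contains \( \clpmap S \) by Proposition~\ref{prop:flux}(2).
Conversely, if \( \Psi(f)=0 \), then every flux vanishes on \( f \), as the \( \vp_{X_i} \) span \( H^1(\pmap S,\bz) \).
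By Lemma~\ref{lem:generate}(1), \( f \) agrees on each core with an element of \( G_c \), so its class lies in \( \clpmap S \).
\end{proof}

\end{document}
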